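\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\G{\Gamma}
\def\F{{\rm F}}
\def\T{\mathcal{T}}
\def\X{\widetilde{X}}
\def\e{\varepsilon}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercly}[letterthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-isometries of residually free groups]
{The quasi-isometry problem for finitely presented residually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm can decide whether two finitely presented
residually free groups are quasi-isometric. For each $k\ge2$ the problem is
already unsolvable among the subgroups of type $\F_k$ in one fixed direct
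product of $2k$ limit groups.

The proof rests on the quasi-isometric classification of a new family of
subdirect products. These are indexed by finite graphs labelled in a product
of Heisenberg groups, and two of them are quasi-isometric exactly when their
graphs are bisimilar with bounded error. We show that this relation between
graphs encodes the halting problem.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{residually free} if its homomorphisms to free groups separate
points. The finitely generated residually free groups are the finitely
generated subgroups of finite direct products of limit groups. Even in a
product of two free groups such subgroups are algorithmically intractable
\cite{Miller}, but finite presentability imposes a great deal of order.
Bridson, Howie, Miller and Short \cite{BHMS1,BHMS} proved that a finitely
presented residually free group, taken modulo its centre, embeds canonically
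in a product of non-abelian limit groups, its \emph{reduced existential
envelope}, and that it is the preimage of a subgroup of a virtually nilpotent
quotient of this product. They showed that the embedding can be computed, that
the class is recursively enumerable, and that the conjugacy problem and the
membership problem for finitely presented subgroups are solvable. They went on
to raise the question of classifying these groups effectively.

Our purpose is to show that there can be no effective classification by
large-scale geometry.

\begin{letterthm}\label{t:A}
There is no algorithm that, given finite presentations of two residually free
groups, decides whether the groups are quasi-isometric.
\end{letterthm}

For arbitrary finitely presented groups the corresponding statement follows
from the Adian--Rabin theorem, and so from the unsolvability of the word
problem. That route is closed here. In fact all of our examples lie in a single
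residually free group, and they can be given strong finiteness properties.
Recall that a group is of type $\F_k$ if it has a classifying space with finite
$k$-skeleton.

\begin{letterthm}\label{t:B}
Let $k\ge2$. There is a direct product $\Lambda$ of $2k$ limit groups, and an
algorithm that converts each two-counter machine $M$ into finite generating
sets and finite presentations for subgroups $S_M,S_M'\subset\Lambda$ of type
$\F_k$, with the following properties.
\begin{enumerate}
\item $S_M$ and $S_M'$ are quasi-isometric if and only if $M$ halts when
started with empty counters.
\item The reduced existential envelopes of $S_M$ and $S'_M$ have $2k$ factors,
and corresponding factors are quasi-isometric for every $M$.
\item Each of $S_M$ and $S_M'$ is the preimage in its envelope of a subgroup
$\Pi$ of a nilpotent quotient of class $2$. Neither this quotient nor $\Pi$
depends on $M$.
\end{enumerate}
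\end{letterthm}

Thus the difficulty lies neither in the geometry of the limit groups nor in
the nilpotent data, but in the way that the two are joined.

\begin{lettercly}\label{c:C}
No recursive function of the lengths of two finite presentations of
quasi-isometric residually free groups bounds the least $C$ for which there is
a $(C,C)$-quasi-isometry between them with $C$-dense image.
\end{lettercly}

The proof has a geometric half and a combinatorial half. Let $N$ be the direct
product of five integral Heisenberg groups. An \emph{$N$-graph} is a finite
directed graph with coloured edges labelled by elements of $N$. Roughly
speaking, two $N$-graphs are \emph{bisimilar} if any walk in either can be
shadowed, step by step, by a walk with the same colours in the other, so that
the products of the labels stay a bounded distance apart. Certain colours allow
part of the discrepancy to be forgiven. (See Definition \ref{d:bisim}.) To
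each $N$-graph $G$ we associate a residually free group $S(G)$ of type $\F_k$.

\begin{letterthm}\label{t:D}
$S(G)$ and $S(G')$ are quasi-isometric if and only if the $N$-graphs $G$ and
$G'$ are bisimilar.
\end{letterthm}

\begin{letterthm}\label{t:E}
From a two-counter machine $M$ one can effectively construct two $N$-graphs
that are bisimilar if and only if $M$ halts when started with empty counters.
\end{letterthm}

Bisimilarity entered quasi-isometric classification in the work of Behrstock
and Neumann on graph manifolds \cite{BN}, and we make essential use of their
theorem on fattened trees. Matchings with bounded error in a real-valued height
appear in Cashen's algorithm for tubular groups \cite{Cashen}, and Cashen and
Martin \cite{CM} treat general splittings over two-ended subgroups. Messerla
\cite{Mes} studies groups quasi-isometric to limit groups. In \cite{BN} and
\cite{Cashen} the resulting combinatorial problem is decidable. The new
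phenomenon here is that an error measured in a non-abelian nilpotent group can
test whether a counter is zero.

Two further ideas are borrowed. The subgroup $\Pi$ consists of polynomial
sequences, following the pattern of the examples in \cite[\S4]{BHMS}. And in
Theorem \ref{t:E} the shadowing walk dictates the course of a computation by
threatening to merge with the other walk. This device is known in computer
science as Defender's forcing \cite{JS}; we need a version that works when
edges can also be crossed backwards.

In Section \ref{s:graphs} we define $N$-graphs and their limit groups, and in
Section \ref{s:factors} we analyse quasi-isometries between these limit groups.
Section \ref{s:sdp} contains the construction of $S(G)$ and the proof of
Theorem \ref{t:D}. Theorem \ref{t:E} is proved in Section \ref{s:machines},
which involves no geometry. The remaining results are deduced in Section
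\ref{s:decide}.

\section{Labelled graphs and limit groups}\label{s:graphs}

\subsection{The group $N$}

We write the elements of $N$ as triples $(x,y,z)$ of vectors in $\Z^5$, with
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),$$
where vectors are multiplied coordinatewise. If $\nu=(\xi,\eta,\zeta)$ then
\begin{equation}\label{e:conj}
\nu\,(x,y,z)\,\nu^{-1}=(x,\,y,\,z+\xi y-x\eta).
\end{equation}
Let $\e_1,\dots,\e_5$ be the standard basis of $\Z^5$, and put $a^w=(w,0,0)$,
$a_i=a^{\e_i}$ and $b_i=(0,\e_i,0)$. Then $N$ is the direct product of the
Heisenberg groups $\langle a_i,b_i\rangle$.

We shall use four normal subgroups of $N$:
\begin{equation}\label{e:four}
\{1\},\qquad Z=\{x=y=0\},\qquad N_0=\{x_5=0\},\qquad N.
\end{equation}
If $R$ is one of these, then $R^-=R\cap\{y=0\}$ and $R^+=R\cap\{x=0\}$ are
normal in $N$ and free abelian of rank at most $10$, and $R=R^-R^+$.

For maps $u,v$ from a set to $N$, we write $u\approx v$ if the pointwise
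product $u^{-1}v$ takes only finitely many values.

\subsection{Bisimilarity}

A \emph{palette} is a finite set of colours, in which each colour $c$ is
assigned a subgroup $R_c$ from the list \eqref{e:four}. One colour is called
\emph{blank}, and its subgroup is trivial.

An \emph{$N$-graph} is a finite connected directed graph, with loops and
multiple edges allowed, in which each edge $e$ has a colour and a label
$\lambda(e)\in N$. We write $R_e$ for the subgroup assigned to the colour of
$e$, and we impose two conditions:
\begin{enumerate}
\item[(i)] the blank edges are loops labelled $1$, one at each vertex;
\item[(ii)] either $R_e=N$ for some edge $e$, or there is only one vertex and
the labels generate $N$.
\end{enumerate}
Two $N$-graphs that are being compared always have the same palette.

\begin{definition}\label{d:bisim}
Let $G$ and $G'$ be $N$-graphs. A \emph{position} is a triple $(v,v',o)$, where
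$v$ and $v'$ are vertices of $G$ and $G'$ and $o\in N$. We call $o$ the
\emph{offset}. A \emph{link} from $(v,v',o)$ to $(v_1,v_1',o_1)$ is a pair of
edges $e:v\to v_1$ and $e':v'\to v_1'$ of the same colour such that
$$o_1\in\lambda(e)^{-1}\,o\,\lambda(e')\,R_e .$$
A \emph{bisimulation} is a non-empty \textbf{finite} set $B$ of positions such
that, for each $b=(v,v',o)\in B$,
\begin{enumerate}
\item every edge of $G$ leaving $v$, and every edge of $G'$ leaving $v'$,
belongs to a link from $b$ to a position in $B$;
\item every edge of $G$ entering $v$, and every edge of $G'$ entering $v'$,
belongs to a link from a position in $B$ to $b$.
\end{enumerate}
If a bisimulation exists then $G$ and $G'$ are \emph{bisimilar}.
\end{definition}

By connectedness, every vertex of either graph occurs in some position of a
bisimulation.

\subsection{The limit group of an $N$-graph}

Let $\widehat G$ be obtained from $G$ by subdividing each edge $e$ at its
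midpoint into a first half $e^-$ and a second half $e^+$. Put
$\lambda(e^-)=\lambda(e)$, $\lambda(e^+)=1$ and $A_{e^\pm}=R_e^\pm$.

Choose distinct integers $\delta(c,\pm)\ge11$, two for each colour $c$, so that
the largest, $d$, belongs to the blank colour. If $e$ has colour $c$, write
$\delta(e^\pm)=\delta(c,\pm)$. For each edge $h$ of $\widehat G$ fix an
epimorphism $\alpha_h:\Z^{\delta(h)-1}\to A_h$, depending only on $\delta(h)$.
The same choices are used for two graphs that are being compared.

For each vertex $v$ of $\widehat G$ take a compact connected orientable surface
$P_v$, of any positive genus, with one boundary circle for each edge at $v$.
Glue these surfaces in the pattern of $\widehat G$ to form a closed orientable
surface $\Sigma$ containing a curve $c_h$ for each edge $h$. Give $\Sigma$ a
hyperbolic metric in which each $c_h$ is a geodesic of length $1$. Finally,
attach a flat torus $\R^{\delta(h)}/\Z^{\delta(h)}$ to each $c_h$ along its
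first coordinate circle. Call the resulting complex $X=X(G)$, and let
$\G=\G(G)=\pi_1X$.

The curves $c_h$ are simple, essential and pairwise non-homotopic, so $\G$ is
obtained from $\pi_1\Sigma$ by successive free extensions of centralizers. It
is therefore a limit group \cite[\S3]{CG}. The universal cover $\X$ is CAT(0)
\cite[II.11]{BH}.

The lifts to $\X$ of the surfaces $P_v$ will be called \emph{pieces}, and the
lifts of the tori will be called \emph{flats}. All are convex. The \emph{type}
of a piece or flat is the corresponding vertex or edge of $\widehat G$; thus we
have \emph{vertex pieces} and \emph{midpoint pieces}. Joining each piece to the
flats that it meets, we obtain a tree $\T$, the Bass--Serre tree of the evident
splitting of $\G$.

A flat of type $h$ has coordinates $\R\times\R^{\delta(h)-1}$, defined up to
integer translation. For each $\kappa\in\Z^{\delta(h)-1}$, two pieces
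$Y_\kappa^-$ and $Y_\kappa^+$ are attached along the line
$\R\times\{\kappa\}$. Their types are the initial and terminal vertices of $h$.
Since $\T$ is a tree, there is a function $\psi$ from the set of pieces to $N$,
unique up to left multiplication, such that on every flat
\begin{equation}\label{e:psi}
\psi(Y^-_\kappa)=\psi(Y^-_0)\,\alpha_h(\kappa),\qquad
\psi(Y^+_\kappa)=\psi(Y^-_\kappa)\,\lambda(h).
\end{equation}
These rules do not depend on the choice of origin and are $\G$-invariant. Hence
there is a homomorphism
$$\phi:\G\to N\quad\text{with}\quad \psi(\gamma Y)=\phi(\gamma)\psi(Y).$$
We fix a basepoint in the interior of a vertex piece, normalise $\psi$ to be
$1$ on that piece, and identify $\G$ with the orbit of the basepoint.

The stabilizer of a flat of type $h$ is mapped by $\phi$ onto $A_h$. In
particular, \emph{the stabilizers of the $d$-dimensional flats lie in
$\ker\phi$}. Condition (ii) ensures that $\phi$ is onto. Note also that, since
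a ball meets only finitely many pieces, $\phi(\gamma)^{-1}\psi(Y)$ takes only
finitely many values on the pairs $(\gamma,Y)$ that are within a given distance
of each other.

\section{Quasi-isometries of the factors}\label{s:factors}

In this section $G$ and $G'$ are $N$-graphs, and primes indicate objects
associated to $G'$.

\subsection{Invariance of the tree}

The group $\G$ is hyperbolic relative to the stabilizers of the flats
\cite{Dah}. We use two consequences of this, due to Dru\c tu and Sapir
\cite[Theorems 4.1 and 1.7]{DS}.
\begin{enumerate}
\item[(F1)] For each $r$, the intersections of the $r$-neighbourhoods of
distinct flats have uniformly bounded diameter.
\item[(F2)] A quasi-isometry $\X\to\X'$ carries each flat to within a uniformly
bounded Hausdorff distance of a flat. This defines a bijection between the
flats of $\X$ and those of $\X'$, which preserves dimension.
\end{enumerate}
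The next lemma is an instance of the invariance of JSJ trees
(cf.\ \cite{CM,HH}), but a direct proof is short.

\begin{lemma}\label{l:tree}
A quasi-isometry $f:\G\to\G'$ induces an isomorphism $f_*:\T\to\T'$ that
preserves the dimensions of flats and the distinction between vertex and
midpoint pieces. There are elements $\gamma_Y\in\G$ such that, as functions of
the piece $Y$,
$$\psi(Y)\approx\phi(\gamma_Y)\quad\text{and}\quad
\psi'(f_*Y)\approx\phi'(f(\gamma_Y)).$$
\end{lemma}

\begin{proof}
Let $E,E',F$ be distinct flats of $\X$. We claim that $F$ lies between $E$ and
$E'$ in $\T$ if and only if, for some $r$, every path from $E$ to $E'$ meets
the $r$-neighbourhood $U$ of $F$.

Necessity is clear. Suppose then that $F$ does not occur in the segment
$E=E_0,Y_1,E_1,\dots,Y_l,E_l=E'$ of $\T$, and fix $r$. By (F1) the set
$U\cap E_i$ is bounded, so the points of $E_i$ outside a large ball lie in one
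path component of $\X\smallsetminus U$. It suffices to join distant points of
the lines $\ell=E_{i-1}\cap Y_i$ and $\ell'=E_i\cap Y_i$ without meeting $U$.

The piece $Y_i$ lies in a convex hyperbolic plane $\mathbb H$ covering
$\Sigma$. All paths from $F$ first reach $\mathbb H$ in the same flat $F^*$,
which meets $\mathbb H$ in a line $\ell^*$. If $F^*\neq F$, then
$U\cap\mathbb H$ is bounded, by (F1). If $F^*=F$, then $U\cap\mathbb H$ lies
within $r$ of $\ell^*$, and $\ell^*$ neither separates $\ell$ from $\ell'$ nor
shares an endpoint with either. In both cases distant points of $\ell$ and
$\ell'$ can be joined in $\mathbb H\smallsetminus U$. This proves the claim.

Hence the bijection in (F2) preserves betweenness. The pieces correspond to the
maximal sets of flats no two of which are separated in $\T$ by a third flat, so
we obtain $f_*$. A midpoint piece meets flats of exactly two dimensions,
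whereas a vertex piece meets flats of at least three.

For each $Y$ choose $\gamma_Y$ uniformly close to two distinct flats that meet
$Y$. Then $f(\gamma_Y)$ is uniformly close to two distinct flats that meet
$f_*Y$. A path between two flats that meet a common piece must meet that piece.
So $\gamma_Y$ and $f(\gamma_Y)$ are uniformly close to $Y$ and $f_*Y$
respectively, and the last assertion follows.
\end{proof}

Let $G_*$ be the $N$-graph with one vertex, a blank loop, and ten further loops
of distinct colours, labelled $a_1,\dots,a_5,b_1,\dots,b_5$, where every $R_c$
is trivial.

\begin{lemma}\label{l:rigid}
If $f$ is a quasi-isometry from $\G(G_*)$ to itself, then
$\phi\circ f\approx\nu\phi$ for some $\nu\in N$.
\end{lemma}

\begin{proof}
Here the dimension of a flat determines its type, so $f_*$ preserves all types.
If pieces $Y$ and $Y_1$ meet a flat $F$, then by \eqref{e:psi} the element
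$\psi(Y)^{-1}\psi(Y_1)$ depends only on the types of $Y$, $F$ and $Y_1$.
Therefore $\psi(f_*Y)\psi(Y)^{-1}$ is a constant $\nu$. Each $\gamma\in\G(G_*)$
is uniformly close to two flats that meet the piece $Y$ containing it. As in
the preceding proof, $f(\gamma)$ is uniformly close to $f_*Y$, and so
$\phi(f(\gamma))\approx\psi(f_*Y)=\nu\phi(\gamma)$.
\end{proof}

\subsection{Realising a bisimulation}

Let $P$ be a compact hyperbolic surface with non-empty geodesic boundary. A
colouring of the boundary lines of $\widetilde P$ by a finite set is
\emph{bounded} if every point is uniformly close to lines of all colours.

\begin{theorem}[Behrstock--Neumann {\cite[Theorem 1.3]{BN}}]\label{t:BN}
Let $\widetilde P$ and $\widetilde P'$ have bounded colourings by the same set,
and let $\ell$ and $\ell'$ be boundary lines of the same colour. There are a
constant $C_0$ and a function $\omega$ such that, for every $C$, each
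$C$-bilipschitz homeomorphism $\ell\to\ell'$ extends to a colour-preserving
$\omega(C)$-bilipschitz homeomorphism $\widetilde P\to\widetilde P'$ that is
$C_0$-bilipschitz on every other boundary line.
\end{theorem}

(In \cite{BN} the target is a standard model. Applying that statement to both
surfaces gives this one.)

\begin{prop}\label{p:factor}
$G$ and $G'$ are bisimilar if and only if there is a quasi-isometry
$f:\G\to\G'$ with $\phi'\circ f\approx\phi$.
\end{prop}

\begin{proof}
Suppose that $f$ exists. By Lemma \ref{l:tree}, as $Y$ ranges over the vertex
pieces, the positions
$$b(Y)=\big(\,{\rm type}(Y),\ {\rm type}(f_*Y),\ \psi(Y)^{-1}\psi'(f_*Y)\,\big)$$
form a finite set $B$. Let $Y$ have type $v$, and let $e:v\to v_1$ be an edge
of $G$. There is a path of length $4$ in $\T$ from $Y$ to a piece $Y_1$ of type
$v_1$, passing through a flat of type $e^-$, a midpoint piece and a flat of
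type $e^+$. Its image under $f_*$ is a path of the same kind for an edge $e'$
of the same colour. By \eqref{e:psi},
$$\psi(Y_1)\in\psi(Y)\lambda(e)R_e,\qquad
\psi'(f_*Y_1)\in\psi'(f_*Y)\lambda(e')R_e,$$
so $(e,e')$ is a link from $b(Y)$ to $b(Y_1)$. The same argument applies to
incoming edges and to the edges of $G'$. Thus $B$ is a bisimulation.

Conversely, let $B$ be a bisimulation. Form the finite directed graph whose
vertices are the positions in $B$ and whose edges are the links between them,
and let $K$ be its subdivision. There are maps $K\to\widehat G$ and
$K\to\widehat G'$, each surjective on the edges at every vertex. If $(e,e')$
links the offsets $o$ and $o_1$, assign to its midpoint an offset
$o_2\in\lambda(e)^{-1}o\lambda(e')R_e^-$ with $o_1\in o_2R_e^+$. Now every
vertex $u$ of $K$ has an offset $o(u)$, and for each edge $j:u^-\to u^+$ of $K$
lying over $(h,h')$ we have
\begin{equation}\label{e:K}
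o(u^+)\in\lambda(h)^{-1}\,o(u^-)\,A_h\,\lambda(h').
\end{equation}

Let $u$ lie over $(v,v')$. Colour the boundary lines of $\widetilde P_v$ by the
edges of $K$ at $u$, so that lines covering $c_h$ receive edges lying over $h$.
We obtain a bounded colouring of this kind by lifting from a finite cover of
$P_v$ in which each boundary circle has sufficiently many preimages. After
moving the colouring by a deck transformation, any one line can be given any
permissible colour. Do the same for $\widetilde P_{v'}$. Up to isometry only
finitely many coloured surfaces with a marked line arise. So Theorem \ref{t:BN}
provides constants $C_0$ and $C_1$ such that, for all $u$, any
$C_0$-bilipschitz homeomorphism between lines of the same colour extends to a
colour-preserving $C_1$-bilipschitz homeomorphism that is $C_0$-bilipschitz on
every boundary line.

We now match the pieces and flats of $\X$ with those of $\X'$, working outwards
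in the trees. Each matched pair of pieces $(Y,Y')$ will be assigned a vertex
$u$ of $K$ lying over their types, with
\begin{equation}\label{e:match}
\psi(Y)^{-1}\psi'(Y')=o(u),
\end{equation}
and a homeomorphism $f_Y:Y\to Y'$ as in the previous paragraph. A first pair
exists because $\phi'$ is onto.

Suppose that $Y$ has been matched. Let $\ell$ be a boundary line of $Y$ whose
flat $F$ has not been matched, let its colour be $j:u^-\to u^+$, lying over
$(h,h')$, and let $F'$ be the flat containing $f_Y(\ell)$. Choose coordinates
in which $\ell$ and $f_Y(\ell)$ are $\R\times\{0\}$, and let $\beta:\R\to\R$ be
the restriction of $f_Y$. Write $\alpha=\alpha_h=\alpha_{h'}$ and
$g=\psi(Y_0^-)^{-1}\psi'(Y_0'^-)$. Since $A_h$ is normal and $\alpha$ splits,
there is $J\in{\rm GL}(\delta(h)-1,\Z)$ with
$\alpha(J\kappa)=g^{-1}\alpha(\kappa)g$. By \eqref{e:psi}, for all $\kappa$ and
$\mu$,
\begin{align*}
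\psi(Y^-_\kappa)^{-1}\,\psi'(Y'^-_{J\kappa+\mu})&=g\,\alpha(\mu),\\
\psi(Y^+_\kappa)^{-1}\,\psi'(Y'^+_{J\kappa+\mu})
&=\lambda(h)^{-1}g\,\alpha(\mu)\,\lambda(h').
\end{align*}
The pair $(Y,Y')$ is $(Y_0^\pm,Y_0'^\pm)$ for one choice of sign, and for that
sign the right-hand side equals $o(u^\pm)$ when $\mu=0$. By \eqref{e:K} a
suitable $\mu$ achieves this for the other sign too. Call these two values
$\mu^-$ and $\mu^+$. The element $g$ is determined by $j$ and the sign of $Y$,
so $J$ and $\mu^\pm$ can be taken from a finite list.

Map $F$ to $F'$ by $\beta\times J$. Match each piece $Y^\pm_\kappa\ne Y$ with
$Y'^\pm_{J\kappa+\mu^\pm}$, and assign $u^\pm$ to this pair, so that
\eqref{e:match} holds. Give the colour $j$ to their boundary lines in $F$ and
$F'$, map one line to the other by $\beta$, and extend over the pieces. This
completes the inductive step.

The process exhausts both trees, and the maps on the pieces and flats are
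uniformly bilipschitz. Where two domains overlap, the maps differ by a
bounded amount, because the $\mu^\pm$ are bounded. A geodesic of length $1$
meets a bounded number of pieces and flats, each in an interval. So the maps
combine to give a coarsely Lipschitz map $\X\to\X'$, and the same is true of
their inverses. The resulting quasi-isometry $f$ satisfies
$\phi'\circ f\approx\phi$, by \eqref{e:match}.
\end{proof}

\section{Subdirect products}\label{s:sdp}

\subsection{The groups $S(G)$}

Fix $k\ge2$ and put $n=2k-1$. Let $\Pi\subset N^{n+1}$ consist of the sequences
$(x^{(j)},y^{(j)},z^{(j)})_{0\le j\le n}$ in which $x^{(j)}$ and $y^{(j)}$ are
given by rational polynomials in $j$ of degree at most $k-1$, and $z^{(j)}$ by
one of degree at most $2k-2$. The multiplication law shows that $\Pi$ is a
subgroup. It contains the diagonal. By Lagrange interpolation, its projection
to any $k$ factors contains all tuples with entries divisible by $n!$, and so
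has finite index.

Any one term of a sequence in $\Pi$ is determined by the others. Explicitly, a
sequence $p_0,\dots,p_n$ is polynomial of degree less than $n$ if and only if
\begin{equation}\label{e:interp}
p_0=\sum_{j=1}^n m_j\,p_j,\qquad m_j=(-1)^{j+1}\binom nj .
\end{equation}

Given an $N$-graph $G$, let $\G_0=\G(G)$, with flats of maximal dimension
$d_0=d$. For $1\le j\le n$ let $\G_j=\G(G_*)$, constructed so that the maximal
dimension of a flat is $d_j=4^jd$. Let $\phi_j:\G_j\to N$ be the associated
epimorphisms, and define
$$D=\G_0\times\dots\times\G_n,\qquad \Phi=\phi_0\times\dots\times\phi_n,\qquad
S(G)=\Phi^{-1}(\Pi).$$
When $G$ and $G'$ are compared, we use the same $\G_1,\dots,\G_n$ for both.

\begin{lemma}\label{l:S}
$S=S(G)$ is a residually free group of type $\F_k$, and $D$ is its reduced
existential envelope. A finite generating set for $S\subset D$ and a finite
presentation of $S$ can be computed from $G$.
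\end{lemma}

\begin{proof}
The group $S$ projects onto each $\G_j$ and meets it in $\ker\phi_j\neq1$. It
projects to a subgroup of finite index in the product of any $k$ factors, and
the factors have finite classifying spaces. These last two properties imply
type $\F_k$, by \cite[Theorem E]{BHMS} for $k=2$ and by the Virtual Surjection
Theorem of Cohen and Shusterman \cite[Theorem 1.3]{CS} in general. The envelope
is identified by \cite[Theorem A(4)]{BHMS}.

To generate $S$, take lifts of a fixed finite generating set of $\Pi$; for each
generator $\gamma$ of each $\G_j$, an element of $S$ with $j$th entry $\gamma$;
and a finite set of normal generators for each $\ker\phi_j$, computed from a
presentation of $N$. The subgroup that these generate projects onto each
$\G_j$, so it contains each $\ker\phi_j$, and hence it is $S$. Since $S$ has
finite-index image in each pair of factors, the algorithm of
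\cite[Theorem 3.4]{BHMS} turns these generators into a finite presentation.
\end{proof}

\subsection{Quasi-isometries split}

We do not know that $S$ is undistorted in $D$, and in any case it is not
coarsely dense, so the splitting theorem of \cite{KKL} does not apply. We use
instead the coarse topology of top-dimensional flats, in the spirit of
\cite{MSW}.

\begin{prop}\label{p:split}
For every quasi-isometry $f:S(G)\to S(G')$ there are quasi-isometries
$f_j:\G_j\to\G_j'$ such that the distance from $f(s)_j$ to $f_j(s_j)$ is
bounded independently of $s\in S(G)$.
\end{prop}

\begin{proof}
Regard $S=S(G)$ as a subset of $\mathbf X=\X_0\times\dots\times\X_n$, and
$S'=S(G')$ as a subset of $\mathbf X'$. The induced metrics are proper and
left-invariant, so $f$ is a coarse equivalence with respect to them.

A \emph{top flat} is a product $F=F_0\times\dots\times F_n$ of flats with
$\dim F_j=d_j$. Triangulate the factors equivariantly, with the flats as
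subcomplexes. Then $\mathbf X$ and $\mathbf X'$ are cell complexes of dimension
$m=\sum d_j$. Their $m$-cells all lie in top flats, and distinct top flats are
disjoint. The stabilizer of a top flat lies in $\ker\Phi\subset S$ and acts
cocompactly on it. So a top flat that comes within $r$ of $S$ lies entirely
within $r+r_0$ of $S$, where $r_0$ is a constant. Composing a closest-point map
with $f$, we obtain a coarse embedding $g:F\to\mathbf X'$. In the next
paragraph all bounds depend only on $r$ and $f$.

Since $\mathbf X'$ is CAT(0), we may move $g$ a bounded distance to make it
continuous. Let $W$ be the smallest subcomplex containing $g(F)$. Extending a
coarse inverse of $g$ cell by cell gives a proper continuous map $\pi:W\to F$
with $\pi g$ at bounded distance from the identity, and hence properly
homotopic to it. So the image of the fundamental class of $F$ is non-zero in
the locally finite homology $H_m^{\rm lf}(W;\Z/2)$. Thus $W$ supports a
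non-zero cellular $m$-cycle. The support of such a cycle is a union of top
flats, so some top flat $F'$ lies in a bounded neighbourhood of $g(F)$. Now
apply the same argument to $F'$ and a coarse inverse of $f$. The top flat that
results lies in a bounded neighbourhood of $F$, so by (F1) it is $F$. Therefore
the Hausdorff distance from $g(F)$ to $F'$ is bounded in terms of $r$. We
obtain a bijection $F\mapsto F'$ between the sets of top flats.

By (F1), the intersection of large neighbourhoods of top flats $E$ and $F$ is
coarsely equivalent to a Euclidean space of dimension $\sum_{E_j=F_j}d_j$. This
dimension is preserved by $f$. The numbers $d_j=4^jd$ have distinct subset
sums, so $E_j=F_j$ if and only if $E'_j=F'_j$. In other words, $F\mapsto F'$ is
a product of bijections $F_j\mapsto F_j'$.

Suppose now that $s,t\in S$ and that $s_j$ and $t_j$ are equal or adjacent in
the Cayley graph of $\G_j$. There are distinct $d_j$-dimensional flats $E_j$
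and $F_j$ uniformly close to both. Each of them is a factor of a top flat
passing uniformly close to $s$, and also of one passing uniformly close to $t$.
Hence $f(s)_j$ and $f(t)_j$ are uniformly close to both $E_j'$ and $F_j'$. By
(F1) they are uniformly close to each other.

As $S$ projects onto $\G_j$, the rule $f_j(s_j)=f(s)_j$ therefore defines, up
to bounded error, a coarsely Lipschitz map $\G_j\to\G_j'$. A coarse inverse of
$f$ yields a coarsely Lipschitz coarse inverse of $f_j$.
\end{proof}

\subsection{The classification}

\begin{theorem}[= Theorem \ref{t:D}]
$S(G)$ and $S(G')$ are quasi-isometric if and only if $G$ and $G'$ are
bisimilar.
\end{theorem}

\begin{proof}
If the graphs are bisimilar, Proposition \ref{p:factor} gives a quasi-isometry
$f_0:\G_0\to\G_0'$ with $\phi_0'\circ f_0\approx\phi_0$. Since $\phi_0'$ is
onto, the quasi-isometry $f_0\times{\rm id}:D\to D'$ carries $S(G)$ into a
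bounded neighbourhood of $S(G')$. Its coarse inverse does the reverse. So the
two groups are coarsely equivalent and, being finitely generated, they are
quasi-isometric.

Conversely, let $f:S(G)\to S(G')$ be a quasi-isometry, with factors $f_j$ as in
Proposition \ref{p:split}. For $j\geq1$, Lemma \ref{l:rigid} gives $\nu_j\in N$
with $\phi_j\circ f_j\approx\nu_j\phi_j$. Put
$\nu_0=\nu_1^{m_1}\cdots\nu_n^{m_n}$. The correction term in \eqref{e:conj} is
additive in $\nu$, and $\sum m_j=1$. So by \eqref{e:interp},
$$\theta(g):=(\nu_0g\nu_0^{-1},\dots,\nu_ng\nu_n^{-1})\in\Pi
\quad\text{for all } g\in N.$$

Given $\gamma\in\G_0$, put $g=\phi_0(\gamma)$ and choose $s\in S(G)$ with
$s_0=\gamma$ and $\Phi(s)=(g,\dots,g)$. The element $\theta(g)^{-1}\Phi'(f(s))$
lies in $\Pi$, and its $j$th term is
$$\nu_j\,(\nu_jg)^{-1}\,\phi'_j(f(s)_j).$$
For $j\ge1$ this takes finitely many values as $\gamma$ varies. These terms
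determine the term with $j=0$, which therefore also takes finitely many values.
Thus $\phi_0'\circ f_0\approx\nu_0\phi_0$. After composing $f_0$ with a left
translation we may assume $\nu_0=1$, and Proposition \ref{p:factor} applies.
\end{proof}

\section{Counter machines}\label{s:machines}

\subsection{Counter systems}

A two-counter machine has counters $x_1,x_2\geq0$ and a finite program. Each
instruction either increases a counter and jumps; or tests a counter, jumping
to one instruction if it is zero and otherwise decreasing it and jumping to
another; or halts. It is undecidable whether such a machine halts when started
with empty counters \cite{Minsky}.

A \emph{counter system} is a finite directed graph $\Delta$, whose vertices we
call states, with a weight $w(e)\in\Z^4\subset\Z^5$ for each edge and a set of
\emph{tests} $T(q)\subset\{1,2,3,4\}$ for each state. A \emph{periodic run}
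consists of a non-empty closed path of edges $e_j:q_j\to q_{j+1}$ and vectors
$x^j\in\Z^4$, indexed cyclically, with
$$x^{j+1}=x^j+w(e_j)\qquad\text{and}\qquad x^j_i=0\ \text{ for } i\in T(q_j).$$

\begin{lemma}\label{l:machine}
From a two-counter machine $M$ one can construct a counter system $\Delta$ with
a state $q_0$ such that:
\begin{enumerate}
\item $\Delta$ has a periodic run if and only if $M$ halts from empty counters;
\item every periodic run visits $q_0$;
\item if $T(q)\ne\emptyset$, then each edge leaving $q$ has weight $0$ and is
the only edge entering its terminal state.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that there is one halting instruction. Take a state for each
instruction, and a state $q_0$ with $T(q_0)=\{1,2,3,4\}$ and an edge to the
first instruction. Unspecified weights are zero and unspecified test sets are
empty.

An increment of $x_i$ becomes an edge of weight $\e_i$. The zero branch of a
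test becomes a path through a new state testing $x_i$. The other branch becomes
a path, with first edge of weight $-\e_i$, through four new states. The first
has a loop of weight $\e_3-\e_i$, the second tests $x_i$, the third has a loop
of weight $\e_i-\e_3$, and the fourth tests $x_3$. Starting with $x_3=0$, this
branch can be completed exactly when $x_i\ge1$, and its net effect is to
decrease $x_i$ by one.

Now add $\e_4$ to the weight of every edge constructed so far. Then give the
halting state loops of weights $-\e_1$, $-\e_2$ and $-\e_4$, and an edge to
$q_0$.

If $M$ halts, its computation followed by the emptying of the counters is a
periodic run. Conversely, a periodic run cannot avoid the halting state, since
$x_4$ would increase at every step. Nor can it remain there, since
$x_1+x_2+x_4$ would decrease. So it visits $q_0$, where all counters vanish,
and from there it simulates $M$ until it reaches the halting state.

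To arrange (3), replace each edge by an edge of weight $0$ to a new state
followed by an edge with the old weight.
\end{proof}

\subsection{The two graphs}

Enlarge $\Delta$ to $\Delta^+$ by adding, for each state $q$, a \emph{restart
edge} $r_q:q\to q_0$ of weight $\e_5$. Let ${\rm Out}(q)$ be the set of edges
of $\Delta^+$ leaving $q$. Besides the blank colour, our palette contains:
\begin{itemize}
\item each edge of $\Delta$, with subgroup $Z$;
\item each restart edge, with subgroup $N_0$;
\item colours $\tau_1,\dots,\tau_4$, with trivial subgroup;
\item a colour $\infty$, with subgroup $N$.
\end{itemize}
Put $\Omega_i=\{1,a_i^{\pm1},b_i^{\pm1}\}$.

The graph $G$ has a vertex $u$, and a vertex $(q,s)$ for each state $q$ and
each $s\in\{0,1,2\}\sqcup{\rm Out}(q)$. In addition to the blank loops it has
the following edges.
\begin{enumerate}
\item[(E1)] For each edge $e:q\to p$ of $\Delta^+$ and all $s,t$, there is an
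edge $(q,s)\to(p,t)$ of colour $e$, \emph{except} when
$$(s,t)=(2,0),\qquad\text{or}\qquad s=e\ \text{ and }\ t\in\{0,1,2\}.$$
Its label is $1$ if $s=0$, and $a^{w(e)}$ otherwise.
\item[(E2)] At $(q,s)$ there is a loop of colour $\tau_i$ and label $\sigma$
for each $i\in T(q)$ and each $\sigma\in\Omega_i$.
\item[(E3)] For every $t$ there is an edge $u\to(q_0,t)$ of colour $\infty$ and
label $1$.
\end{enumerate}
The graph $G'$ is obtained from $G$ by adding one vertex $u'$, its blank loop,
and an edge $u'\to(q_0,e)$ of colour $\infty$ and label $1$ for each
$e\in{\rm Out}(q_0)$. Both graphs are connected, because of the restart edges.

One should think of $(q,e)$ as announcing that $e$ will be the next step of a
computation. A walk that follows the announced colour must accumulate its
weight and make a new announcement. A walk through the vertices $(q,0)$
accumulates nothing, so the offset between two such walks records the counters.
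The vertices $(q,1)$ and $(q,2)$ provide a free restart when the computation is
disturbed by crossing edges backwards.

Theorem \ref{t:E} follows from Lemma \ref{l:machine} and the next two
propositions.

\subsection{From a bisimulation to a run}

\begin{prop}\label{p:run}
If $G$ and $G'$ are bisimilar then $\Delta$ has a periodic run.
\end{prop}

\begin{proof}
Let $B$ be a bisimulation. Call a position \emph{active} if it has the form
$((q,0),(q,e),o)$ with $e\in{\rm Out}(q)$. Some position in $B$ has second
entry $u'$. Its first entry must be $u$, the only vertex of $G$ with an
outgoing edge of colour $\infty$. The edge $u\to(q_0,0)$ then leads to an
active position in $B$.

Fix an integer $m$ greater than $|z_i-z_i'|$ for all $i$ and all offsets
$(x,y,z)$ and $(x',y',z')$ occurring in $B$. We construct an infinite sequence
of positions in $B$ by naming edges of $G$ and choosing links that contain
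them. At an active position $((q,0),(q,e),o)$ we do the following.
\begin{enumerate}
\item[(a)] For each $i\in T(q)$, follow the loop of colour $\tau_i$ and label
$b_i$, $m$ times. Each step fixes both vertices and replaces the offset $o$ by
$b_i^{-1}o\,\sigma$ for some $\sigma\in\Omega_i$.
\item[(b)] Follow the edge $(q,0)\to(p,0)$ of colour $e$. By (E1) the new
position is active, and the offset $o$ is replaced by an element of
$o\,a^{w(e)}R_e$.
\end{enumerate}

Write the current offset as $(x,y,z)$. The coordinate $x_5$ increases by one
when $e$ is a restart edge and is otherwise unchanged. As $B$ is finite,
restart edges occur only finitely often.

After the last of them, $y_1+\dots+y_4$ is unchanged by the steps (b), and by
the steps (a) with $\sigma=b_i$. It strictly decreases at every other step (a).
So eventually $\sigma=b_i$ at every step (a).

From then on the steps (a) fix $x$, and by \eqref{e:conj} the $m$ steps for a
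given $i\in T(q)$ add $mx_i$ to $z_i$. The choice of $m$ forces $x_i=0$. Each
step (b) adds $w(e)$ to $x$. Thus the pairs $(q,(x_1,\dots,x_4))$ obey the
rules of $\Delta$. Only finitely many pairs occur, so one is repeated, and we
have a periodic run.
\end{proof}

\subsection{From a run to a bisimulation}

\begin{prop}\label{p:bisim}
If $\Delta$ has a periodic run then $G$ and $G'$ are bisimilar.
\end{prop}

\begin{proof}
Let $(q_j,e_j,x^j)$ be a periodic run, indexed to begin at $q_0$. For
$o=(x,y,z)$ put $\|o\|=\max_i(|x_i|+|y_i|)$. Let $W(\rho)\subset N$ be the
product of the balls of radius $\rho$ in the five groups
$\langle a_i,b_i\rangle$, with respect to the generators $a_i,b_i$. Then
\begin{equation}\label{e:W}
oZ\cap W(\rho)\neq\emptyset\iff\|o\|\le\rho,\qquad\qquad
\Omega_iW(\rho)=W(\rho)\,\Omega_i .
\end{equation}
Choose an integer $\rho$ that is at least $\|a^{x^j}\|$ for all $j$ and at
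least $\|a^{w(e)}\|$ for all edges $e$ of $\Delta^+$.

We refer to the position $((q,s),(q,s'),o)$ as $(s,s',o)$ \emph{over} $q$. Let
$B$ consist of $(u,u,1)$, $(u,u',1)$ and the following positions:
\begin{enumerate}
\item[(I)] $(s,s,o)$ over any $q$, with $o\in W(2\rho)$;
\item[(II)] $(s,s',o)$ over any $q$, with $\{s,s'\}=\{0,1\}$ or $\{1,2\}$ and
$o\in W(\rho)$;
\item[(III)] $(1,r_q,o)$ and $(2,e,o)$ over any $q$, with $e\in{\rm Out}(q)$
and $o\in W(\rho)\cap N_0$;
\item[(IV)] $(0,e_j,a^{x^j})$ over $q_j$;
\item[(V)] $(1,e,a^{x^j})$ over $q$, for each edge $e:q\to q_j$ of $\Delta$.
\end{enumerate}
This set is finite, and all offsets in (III)--(V) lie in $W(\rho)\cap N_0$. For
each position in $B$ and each edge at one of its two vertices, we must find an
\emph{answer}: an edge at the other vertex that completes a link within $B$.
Blank loops answer each other.

\smallskip\noindent\emph{Edges of colour $\infty$.}
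These impose no condition on offsets. An incoming edge at a position over $q_0$
is answered by the edge from $u$, giving $(u,u,1)$ or $(u,u',1)$. An outgoing
edge at one of these two positions is answered by an edge with the same
endpoint when there is one, giving a position in (I). This leaves the edges
$u\to(q_0,t)$ with $t\in\{0,1,2\}$ at the position $(u,u',1)$. We move to
$(0,e_0,a^{x^0})$ if $t=0$, and to $(t,r_{q_0},1)$ otherwise.

\smallskip\noindent\emph{Loops of colour $\tau_i$.}
In (I)--(III), the second formula in \eqref{e:W} and the symmetry of $\Omega_i$
show that any such loop, in either graph and in either direction, has an answer
that keeps the offset in the same ball. The coordinate $x_5$ is unaffected.

In (IV) and (V) we claim that $x^j_i=0$. The offset then commutes with
$\Omega_i$, and we answer with the loop that has the same label. In (IV) the
claim is part of the definition of a run. In (V) we have $i\in T(q)$, so Lemma
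\ref{l:machine}(3) gives $e=e_{j-1}$, $q=q_{j-1}$ and $x^j=x^{j-1}$, and the
claim follows.

\smallskip\noindent\emph{Edges of the form} (E1).
Here $R_e\supset Z$, so by \eqref{e:W} we need only keep track of offsets
modulo $Z$. If the two edges of a link have equal labels, we can keep the
offset unchanged modulo $Z$.

Suppose first that the other vertex has an edge with the same colour, the same
direction and the same far endpoint as the given edge. We answer with that
edge. In (I) the labels are equal. In (II)--(V) the quantity $\|o\|$ is at most
$\rho$ and increases by at most $\rho$. Either way we reach a position in (I).

Such an answer can fail to exist only because of the two exceptions in (E1),
each of which can be met in two directions. In the four resulting cases we name
vertices by their second entries.

\smallskip
\emph{Case 1: the given edge goes out to $0$, and the other vertex is $2$.}
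The position is in (II) or (III), and neither of its vertices is $0$. Answer
with the edge $2\to1$. The labels are equal, and we reach (II).

\smallskip
\emph{Case 2: the given edge comes in from $2$, and the other vertex is $0$.}
The position is in (II) or (IV). Answer with the edge $1\to0$. The labels are
equal, and we reach (II).

\smallskip
\emph{Case 3: the given edge has colour $e$ and comes in from $e$, and the
other vertex is $0$, $1$ or $2$.}
The position is in (III), (IV) or (V), and the given edge lies in $G'$. In
(III) and (V), answer with the edge coming in from $2$. The labels are equal,
and we reach a position $(2,e,o)$ in (III). In (IV), answer with the edge
coming in from $1$. We reach $(1,e,a^{x^j})$, which is in (V) if $e$ is an edge
of $\Delta$ and in (III) if $e$ is a restart edge.

\smallskip
\emph{Case 4: the given edge has colour $e:q\to p$ and goes out to
$t\in\{0,1,2\}$, and the other vertex is $e$.}
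The position is in (III), (IV) or (V), and the given edge lies in $G$. We may
answer with an edge to any element of ${\rm Out}(p)$. The labels are equal
except in (IV), where the offset becomes $a^{x^j}a^{w(e_j)}=a^{x^{j+1}}$.

If $t\in\{1,2\}$, answer with the edge to $r_p$, reaching (III). If $t=0$, the
given edge does not start at $2$, so there are three possibilities:
\begin{itemize}
\item from $(0,e_j,a^{x^j})$ in (IV), move to $(0,e_{j+1},a^{x^{j+1}})$;
\item from $(1,e,a^{x^j})$ in (V), move to $(0,e_j,a^{x^j})$;
\item from $(1,r_q,o)$ in (III), move to $(0,e_0,a^{x^0})$.
\end{itemize}
The last move is a link because the labels are equal and both offsets lie in
$R_{r_q}=N_0$.

\smallskip
Every edge has now been answered, so $B$ is a bisimulation.
\end{proof}

\section{Decision problems}\label{s:decide}

Theorem \ref{t:A} is an immediate consequence of Theorems \ref{t:D} and
\ref{t:E} and Lemma \ref{l:S}. For Theorem \ref{t:B} it remains to place all of
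the examples in one group.

\subsection{A fixed ambient group}

We first bound the size of the palette. The \emph{standard palette} consists of
the blank colour, one colour for each of the four subgroups \eqref{e:four}, and
a further colour $\flat$ with trivial subgroup.

Let $G$ be an $N$-graph that has an edge with $R_e=N$, and number the non-blank
colours of its palette $c_1,c_2,\dots$. Replace each edge $e$ of colour $c_l$
by a directed path of $l+1$ edges. The first has label $\lambda(e)$ and the
standard colour corresponding to $R_e$. The others have label $1$ and colour
$\flat$. Add blank loops at the new vertices, and finally replace every
non-blank edge by two parallel copies. Call the result $G^\sharp$.

\begin{lemma}\label{l:sharp}
$G$ and $G'$ are bisimilar if and only if $G^\sharp$ and $G'^\sharp$ are.
\end{lemma}

\begin{proof}
Parallel copies make no difference to bisimulations, so we ignore them. Given a
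bisimulation for $G$ and $G'$, add, for each link within it, the pairs of
corresponding interior vertices of the two paths, with the terminal offset of
the link. The result is a bisimulation for the new graphs.

Conversely, the new vertices are exactly those with an outgoing edge of colour
$\flat$, so a bisimulation for the new graphs pairs old vertices with old
vertices. Starting from such a pair, follow one of the paths forwards or
backwards. The answering edges follow a single path in the other graph, and
they reach an old vertex at the same moment. The two paths have equal length,
so they come from edges of the same colour, and these edges form a link. Hence
the positions at old vertices form a bisimulation for $G$ and $G'$.
\end{proof}

Fix the dimensions $\delta$ for the standard palette. This fixes $d$, and we
fix the groups $\G_1,\dots,\G_n$ accordingly. Let $\Sigma_0$ be a closed
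orientable surface of genus $3$, with disjoint simple closed curves $c$ and
$c'$ that together do not separate it. Attach a $d$-torus along $c$ to obtain a
complex $X_0$, and let $\Lambda_0$ be the limit group $\pi_1X_0$.

\begin{lemma}\label{l:embed}
For a suitable choice of the surfaces $P_v$, the group $\G(G^\sharp)$ embeds in
$\Lambda_0$. The choice and the embedding are effective.
\end{lemma}

\begin{proof}
Every vertex in the subdivision of $G^\sharp$ has even valence. So its edges
have an auxiliary orientation in which as many enter as leave each vertex.
Cutting $\Sigma_0$ along $c$ and $c'$ gives a surface $P$ of genus $1$ with
boundary circles $c_\pm$ and $c'_\pm$. For a vertex $v$ of valence $2m$, form
$P_v$ by gluing $m$ copies of $P$ cyclically along the circles $c'_\pm$. Assign
its $m$ circles $c_+$ to the outgoing edges and its $m$ circles $c_-$ to the
incoming edges.

The resulting surface $\Sigma$ is a finite cover of $\Sigma_0$, in which the
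curves $c_h$ are the preimages of $c$ and each has degree one. Attaching a
$d$-torus to each $c_h$ gives a finite cover of $X_0$. This cover retracts onto
$X(G^\sharp)$, by projecting each torus to its first $\delta(h)$ coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}

Put $\Lambda=\Lambda_0\times\G_1\times\dots\times\G_n$. Given $M$, construct
$G$ and $G'$ as in Section \ref{s:machines}, and set $S_M=S(G^\sharp)$ and
$S_M'=S(G'^\sharp)$. By Lemmas \ref{l:S} and \ref{l:embed} these are subgroups
of $\Lambda$ of type $\F_k$, with computable generators and presentations.
Item (1) follows from Theorem \ref{t:D}, Lemma \ref{l:sharp} and Theorem
\ref{t:E}. Item (3) holds by construction, the quotient being $N^{2k}$.

For (2) we must show that $\G(G^\sharp)$ and $\G(G'^\sharp)$ are
quasi-isometric. These groups do not depend on the labels, so replace every
label in $G$ and $G'$ by $1$. All vertices over a given state $q$ have the same
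incoming colours and the same outgoing colours. So the positions $(u,u,1)$,
$(u,u',1)$ and $((q,s),(q,s'),1)$, for all $q,s,s'$, form a bisimulation. Now
apply Lemma \ref{l:sharp} and Proposition \ref{p:factor}. \qed

\subsection{Proof of Corollary \ref{c:C}}

Fix $C$, and consider $(C,C)$-quasi-isometries $S_M\to S_M'$ with $C$-dense
image, normalised to send $1$ to $1$. Each element has finitely many possible
images. Each defining condition involves only finitely many values of the map;
for density, this is because a point of length $r$ can be $C$-close only to
images of points of length at most $C(r+2C)$. By K\"onig's lemma, if there is
no such map then the conditions already fail on some finite ball. As the word
problem in $\Lambda$ is solvable, a search will detect this failure.

A recursive bound on $C$ would therefore allow us to enumerate the machines $M$
for which $S_M$ and $S'_M$ are not quasi-isometric. These are the machines that
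do not halt, and they cannot be enumerated. \qed

\subsection{Remaining questions}

Our argument concerns quasi-isometry only. It does not settle the isomorphism
problem posed in \cite{BHMS}, nor the commensurability problem, because the
maps built in Proposition \ref{p:factor} need not be equivariant.

The tests in Proposition \ref{p:run} depend on commutators in $N$. With at most
three factors, the nilpotent quotients that arise from finitely presented full
subdirect products are virtually abelian \cite{BHMS1}. So four is the least
number of factors for which the present method can work.

\medskip\noindent{\bf Question}: Is the quasi-isometry problem solvable for
finitely presented subgroups of products of three limit groups? Is there a
single finitely presented residually free group whose quasi-isometry class
cannot be recognised among finitely presented residually free groups?

\end{document}
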